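\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{latexsym}

\def\R{\mathbb{R}}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{defi}[thm]{\bf Definition}

\title{An elementary proof of the rearrangement inequality for the periodic principal eigenvalue of a nonsymmetric operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the periodic principal eigenvalue $k_\lambda(\mu)$ of the operator
$-\frac{d^2}{dx^2}-2\lambda\frac{d}{dx}-\mu(x)-\lambda^2$.
G.~Nadin proved that this eigenvalue does not increase when $\mu$ is replaced by its Schwarz rearrangement. We give a short and self-contained proof of his theorem, for every real $\lambda$ and every continuous periodic $\mu$. It compares the Riccati equations of the two problems on the level sets of one explicit weight. It requires neither a variational characterization of the eigenvalue nor the P\'olya--Szeg\H{o} inequality.
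\end{abstract}

\section{Introduction and main result}

\subsection{Framework and hypotheses}

Fix $L>0$ and $\lambda\in\R$. Throughout the paper, ``periodic'' means $L$-periodic, and $\mathcal{C}^j_{per}(\R)$ is the space of periodic functions of class $\mathcal{C}^j$. We write $|E|$ for the Lebesgue measure of $E$. Level sets such as $\{\rho>t\}$ are taken in $(0,L)$.

For $\mu\in\mathcal{C}^0_{per}(\R)$, there is exactly one real number $k_\lambda(\mu)$ for which the problem
\begin{equation}\label{eigen}
\left\{\begin{array}{l}
-\phi''-2\lambda\phi'-(\mu(x)+\lambda^2)\phi=k_\lambda(\mu)\phi,\\
\phi>0,\quad \phi\in\mathcal{C}^2_{per}(\R)
\end{array}\right.
\end{equation}
has a solution (see \cite{Pinsky}). This number is the \textit{periodic principal eigenvalue}. We use nothing about it beyond this definition.

\subsection{The link with invasion speeds}

Consider a population governed by a periodic Fisher--KPP equation $\partial_t u-\partial_{xx}u=f(x,u)$, and let $\mu(x)=\partial_u f(x,0)$ be its growth rate at low density. H.~Berestycki, F.~Hamel and L.~Roques \cite{BHR1} showed that the population persists exactly when $k_0(\mu)<0$. It then invades the line in direction $e=\pm1$ at the speed
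\[
c^*_e(\mu)=\min_{\lambda>0}\frac{-k_{\lambda e}(\mu)}{\lambda}
\]
(see \cite{BHR2,GF}). To understand how the layout of the habitat acts on this speed, one therefore has to compare the eigenvalues of growth rates which take the same values in different places.

\subsection{Rearrangements and the principal eigenvalue}

\begin{defi}\label{defstar}\cite{Kawohl}
The Schwarz periodic rearrangement of $\mu\in\mathcal{C}^0_{per}(\R)$ is the function $\mu^*\in\mathcal{C}^0_{per}(\R)$ which is nondecreasing on $(0,L/2)$ and satisfies $\mu^*(L-x)=\mu^*(x)$ and $|\{\mu^*>t\}|=|\{\mu>t\}|$ for all real $x$ and $t$.
\end{defi}

The purpose of this paper is to give a simpler proof of the following result, which is Theorem 1.2 of G.~Nadin \cite{Nadin}.

\begin{thm}\label{main}
For all $\lambda\in\R$ and $\mu\in\mathcal{C}^0_{per}(\R)$, one has
\[k_\lambda(\mu^*)\leq k_\lambda(\mu).\]
\end{thm}

In particular $c^*_e(\mu^*)\geq c^*_e(\mu)$: gathering the favourable zones can only accelerate the invasion.

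The self-adjoint case $\lambda=0$ was obtained in \cite{BHR1} from the Rayleigh quotient, and the general case was asked in \cite{BHR2}. Nadin answered the question by means of the formula
\begin{equation}\label{Nadinformula}
k_\lambda(\mu)=\min_{\alpha>0,\ \int_0^L\alpha^2=1}\Big(\int_0^L\alpha'^2-\int_0^L\mu\alpha^2-\frac{\lambda^2L^2}{\int_0^L\alpha^{-2}}\Big),
\end{equation}
where $\alpha$ is periodic. He derives it from a minimax principle in the spirit of M.~Donsker and S.~Varadhan \cite{DV} and C.~J.~Holland \cite{Holland}, valid in every dimension. The derivation uses the adjoint eigenfunction, the concavity and differentiability of self-adjoint eigenvalues with respect to the potential, a saddle point argument and the computation of an effective diffusivity. The theorem then follows from (\ref{Nadinformula}) and the inequalities of P\'olya--Szeg\H{o} and Hardy--Littlewood. The later treatment by R.~Mori and D.~Xiao \cite{MX} also rests on (\ref{Nadinformula}), and we know of no proof that avoids it. A related formula for the decay rate of Green functions is due to C.~Schroeder \cite{Schroeder} (see also J.~Rue{\ss} \cite{Ruess}).

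The proof below replaces these tools by one-variable calculus. No test function is rearranged, so that the regularity of rearrangements plays no role either. The geometric input is that a continuous periodic function travels from its minimum to its maximum and back in each period.

Two ideas are borrowed. Our weight $\rho$ is given by an explicit integral, but it is proportional to the product of the direct and adjoint eigenfunctions, that is, to the square of the minimizer found in \cite{Nadin}. Carrying the logarithmic derivative of the eigenfunction of the symmetrized problem over to a family of level sets is the idea used by M.-H.~Bossel \cite{Bossel} and D.~Daners \cite{Daners} for the Robin Laplacian (see also \cite{BD}). Here this logarithmic derivative has an odd part and an even part. The odd part is handled as in the self-adjoint case, and the even part accounts for the drift.

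\section{An identity and an inequality for periodic weights}

\subsection{Statement of the results}

For a positive function $\rho\in\mathcal{C}^1_{per}(\R)$ and a real number $c$, set
\[
J(\rho,c)=\int_0^L\Big(\frac{\rho'^2}{4\rho}+\frac{c^2}{\rho}\Big)-2c\lambda L .
\]
Write $k=k_\lambda(\mu)$ and $k^*=k_\lambda(\mu^*)$.

\begin{prop}\label{identity}
There exist a positive $\rho\in\mathcal{C}^1_{per}(\R)$ and $c\in\R$ such that
\[\int_0^L(\mu+k)\rho=J(\rho,c).\]
\end{prop}

\begin{prop}\label{inequality}
For every positive $\rho\in\mathcal{C}^1_{per}(\R)$ and every $c\in\R$, one has
\[\int_0^L(\mu+k^*)\rho\leq J(\rho,c).\]
\end{prop}

Both proofs start from the Riccati form of (\ref{eigen}). The function $u(x)=e^{\lambda x}\phi(x)$ solves $u''+(\mu+k)u=0$. Hence $w=u'/u=\lambda+\phi'/\phi$ belongs to $\mathcal{C}^1_{per}(\R)$ and
\begin{equation}\label{ricw}
\mu+k=-w'-w^2,\qquad \int_0^Lw=\lambda L.
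\end{equation}
The same construction for $\mu^*$ gives $z\in\mathcal{C}^1_{per}(\R)$ with
\begin{equation}\label{ricz}
\mu^*+k^*=-z'-z^2,\qquad \int_0^Lz=\lambda L.
\end{equation}

\subsection{Construction of the weight}

\noindent{\bf Proof of Proposition \ref{identity}.} Take
\[
\rho(x)=u(x)^2\int_x^{x+L}\frac{dy}{u(y)^2},\qquad c=\frac{1-e^{-2\lambda L}}{2}.
\]
As $u(x+L)=e^{\lambda L}u(x)$, the positive function $\rho$ is periodic and $\rho'=2w\rho-2c$. Multiply (\ref{ricw}) by $\rho$ and integrate by parts:
\[
\int_0^L(\mu+k)\rho=\int_0^L(w\rho'-w^2\rho)=\int_0^Lw^2\rho-2c\lambda L .
\]
The right-hand side is $J(\rho,c)$, because
\[
w^2\rho=\frac{(\rho'/2+c)^2}{\rho}=\frac{\rho'^2}{4\rho}+\frac{c^2}{\rho}+c(\ln\rho)'
\]
and the last term has zero integral. $\Box$

\subsection{Comparison on the level sets}

\noindent{\bf Proof of Proposition \ref{inequality}.} Write $z=a+b$, with $a$ odd and $b$ even. Then $a(0)=0$ and $2\int_0^{L/2}b=\lambda L$.

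\smallskip

{\bf An estimate on arbitrary sets.} Let $s\in[0,L/2]$ and let $E\subset(0,L)$ have measure $L-2s$. With $h=\mu^*(s)$, Definition \ref{defstar} gives
\[
\int_E(\mu-h)\leq\int_0^L(\mu-h)^+=\int_0^L(\mu^*-h)^+=\int_s^{L-s}(\mu^*-h).
\]
Add $(h+k^*)(L-2s)$ to both sides. By (\ref{ricz}) and $z(L-r)=z(-r)$, we get
\begin{equation}\label{sets}
\int_E(\mu+k^*)\leq\int_s^{L-s}(-z'-z^2)=2a(s)-2\int_s^{L/2}(a^2+b^2).
\end{equation}

\smallskip

{\bf Transfer to the level sets of $\rho$.} Both sides of the inequality to be proved are continuous in $\rho>0$ for the $\mathcal{C}^1$ norm. We may thus assume that $\rho$ is a nonconstant trigonometric polynomial, so that it takes each value finitely many times in a period. Let $m=\min\rho$, $M=\max\rho$ and
\[
s(t)=\tfrac12|\{\rho\leq t\}|,\qquad \sigma(x)=s(\rho(x)).
\]
The function $s$ vanishes on $[0,m]$ and is a continuous increasing bijection from $[m,M]$ onto $[0,L/2]$. For $t\in[m,M]$, the set $\{\sigma\leq s(t)\}=\{\rho\leq t\}$ has measure $2s(t)$. In other words, $\sigma$ sends the Lebesgue measure on $(0,L)$ to twice the Lebesgue measure on $[0,L/2]$. The functions $A=a\circ\sigma$ and $B=b\circ\sigma$ therefore satisfy
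\begin{equation}\label{transfer}
\int_0^LB=\lambda L,\qquad \int_{\{\rho>t\}}(A^2+B^2)=2\int_{s(t)}^{L/2}(a^2+b^2)\quad\hbox{for } 0<t<M.
\end{equation}
With $E=\{\rho>t\}$, the estimate (\ref{sets}) now reads
\[
\int_{\{\rho>t\}}(\mu+k^*+A^2+B^2)\leq 2a(s(t)).
\]
Integrate over $t\in(0,M)$. Since $a(s(t))=0$ for $t\leq m$, Fubini's theorem gives
\begin{equation}\label{layer}
\int_0^L(\mu+k^*+A^2+B^2)\rho\leq 2\int_m^Ma(s(t))\,dt .
\end{equation}

\smallskip

{\bf Each level is crossed twice.} Choose $x_0<x_1<x_0+L$ with $\rho(x_0)=m$ and $\rho(x_1)=M$. The substitution $t=\rho(x)$, which needs no monotonicity, shows that $\int_{x_0}^{x_1}A\rho'$ and $-\int_{x_1}^{x_0+L}A\rho'$ are both equal to $\int_m^Ma(s(t))\,dt$. Hence
\[
2\int_m^Ma(s(t))\,dt\leq\int_0^L|A\rho'|\leq\int_0^L\Big(A^2\rho+\frac{\rho'^2}{4\rho}\Big).
\]
Insert this in (\ref{layer}), where the terms $A^2\rho$ cancel. Using $-B^2\rho\leq c^2/\rho-2cB$ and then (\ref{transfer}), we conclude that
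\[
\int_0^L(\mu+k^*)\rho\leq\int_0^L\Big(\frac{\rho'^2}{4\rho}-B^2\rho\Big)\leq\int_0^L\Big(\frac{\rho'^2}{4\rho}+\frac{c^2}{\rho}-2cB\Big)=J(\rho,c).\ \Box
\]

\section{Proof of Theorem \ref{main} and remarks}

\noindent{\bf Proof of Theorem \ref{main}.} Apply Proposition \ref{inequality} to the pair $(\rho,c)$ given by Proposition \ref{identity}:
\[
\int_0^L(\mu+k^*)\rho\leq J(\rho,c)=\int_0^L(\mu+k)\rho .
\]
As $\rho>0$, this gives $k^*\leq k$. $\Box$

\bigskip

\noindent{\bf Remark 1.} The proof applies without change to bounded measurable growth rates, such as those of patchy environments. The functions $w$ and $z$ are then Lipschitz, and the Riccati equations hold almost everywhere.

\bigskip

\noindent{\bf Remark 2.} Formula (\ref{Nadinformula}) was not needed, but it is easily recovered. For every positive periodic Lipschitz function $\rho$ and every $c$, expanding the square and using (\ref{ricw}) gives
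\begin{equation}\label{square}
J(\rho,c)-\int_0^L(\mu+k)\rho=\int_0^L\frac{(\rho'/2+c-w\rho)^2}{\rho}\geq0 ,
\end{equation}
with equality for the pair of Proposition \ref{identity}. Writing $\rho=\alpha^2$ and minimizing in $c$ yields (\ref{Nadinformula}). A reader who grants the Hardy--Littlewood and P\'olya--Szeg\H{o} inequalities, as in \cite{Nadin}, can also get Proposition \ref{inequality} in one line from (\ref{square}) written for $\mu^*$:
\[
\int_0^L(\mu+k^*)\rho\leq\int_0^L(\mu^*+k^*)\rho^*\leq J(\rho^*,c)\leq J(\rho,c).
\]

\end{document}
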